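\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{thmK}{Theorem KLMW}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NA}{\operatorname{NA}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sig}{\mathcal S}
\newcommand{\pp}[1]{{\bf\S #1}}

\begin{document}
\title{Read norms without $c_0$ and in arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equivalent norm is called a Read norm if its set of norm-attaining functionals contains no $2$-dimensional subspace. Such a norm has no proximinal subspace of codimension $2$. The examples known so far contain $c_0$ and embed into $\ell_\infty$. We show that neither condition is necessary: a Banach space admits a Read norm whenever it contains $c_0$ or $L_1[0,1]$ and injects into some $c_0(\Gamma)$.

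In particular, there are weakly sequentially complete spaces with a Read norm, and there are spaces with a Read norm of every infinite density.

Moreover, we construct a Read norm on $L_1[0,1]$ which is a lattice norm.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real Banach space. We write $\NA(X)$ for the set of those $f\in X^*$ which attain their supremum on the closed unit ball. A closed subspace $Y$ is \emph{proximinal} if every point of $X$ has a nearest point in $Y$. The two notions are related: if $Y$ is proximinal and $X/Y$ is reflexive, then $Y^\bot\subset\NA(X)$ (see \cite[Section 3]{Rm}).

I.~Singer \cite[Problem 2.1]{Singer} asked whether every infinite-dimensional Banach space has a proximinal subspace of codimension $2$. G.~Godefroy \cite[Problem III]{God} asked whether $\NA(X)$ always contains a $2$-dimensional subspace. C.J.~Read \cite{Read} answered the first question negatively by renorming $c_0$, and M.~Rmoutil \cite{Rm} proved that the same norm answers the second. Following \cite{KLMW}, we say that an equivalent norm $p$ on $X$ is a \emph{Read norm} if $\NA(X,p)$ contains no $2$-dimensional subspace. These results lead to the following question.

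\begin{problem}[cf.\ \cite{KLMW,Mar}]\label{P}
Which Banach spaces admit a Read norm?
\end{problem}

Infinite-dimensional reflexive spaces do not, and neither does $\ell_\infty(\Gamma)$ for uncountable $\Gamma$ (see Remark~\ref{R:final}). In the positive direction, the widest class known to us is the following.

\begin{thmK}[V.~Kadets, G.~L\'opez, M.~Mart\'in, D.~Werner \cite{KLMW}]
If $X$ contains an isomorphic copy of $c_0$ and is isomorphic to a subspace of $\ell_\infty$, then $X$ admits a Read norm.
\end{thmK}

When $X$ is in addition weakly compactly generated, M.~Mart\'in \cite{Mar} constructed a norm for which $\NA(X)$ meets every $2$-dimensional subspace in at most two lines. He also asked whether every non-reflexive space can be renormed so that $\NA(X)$ contains no non-trivial cone. All these examples contain $c_0$, and all have density at most the continuum.

In Section~4 we remove both restrictions. Theorem~\ref{T:main} says:
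\begin{quote}
\emph{If $X$ contains an isomorphic copy of $c_0$ or of $L_1[0,1]$, and there is an injective bounded operator from $X$ into some $c_0(\Gamma)$, then $X$ admits a Read norm.}
\end{quote}
This includes Theorem~KLMW. It also applies to $L_1[0,1]$, to $c_0(\Gamma)$ for every infinite $\Gamma$, and to the dual of every separable space containing $\ell_1$. For separable $X$ we obtain more: $\NA(X)$ meets every $2$-dimensional subspace in only countably many lines. Among spaces with an unconditional basis, separable $L_1(\mu)$-spaces and separable Lipschitz-free spaces, the existence of such a norm characterizes the failure of the Radon--Nikod\'ym property (Corollary~\ref{C:RNP}). We do not obtain a characterization valid for all separable spaces.

The set $\NA(X)$ contains an infinite-dimensional subspace if $X$ has a monotone basis, or if $X$ is an infinite-dimensional $C(K)$ \cite{AAAG}. One might therefore expect a lattice structure to rule out Read norms. In Section~5 we show that it does not: $L_1[0,1]$ has an equivalent lattice norm which is a Read norm.

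Our starting point is the scheme of \cite{Read,KLMW,Mar}. One adds a small series to a base norm, so that every norm-attaining functional is the sum of a base part and a small part, and the small part records the point of attainment. The base parts lie in a fixed thin \emph{linear} subspace, such as the finitely supported sequences. Hence a linear relation among three norm-attaining functionals passes to their small parts, where it is impossible.

Two new ingredients are needed. In $L_1$ we only know that each base part is constant on some set of positive measure, and such functions span all of $L_\infty$. However, a plane supplies uncountably many functionals, and three of the corresponding sets must overlap. In a space of large density, a series cannot record the point of attainment. We let it record only countably many odd, non-linear functions of that point. Along a circle of norm-attaining functionals, each of these functions turns out to be continuous and to take countably many values. It must then vanish, which leads to a contradiction.

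\section{Notation and Definitions}
All spaces are real. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. For an equivalent norm $p$ we write $B_p$ and $S_p$, and $p^*$ is the dual norm. A \emph{line} or a \emph{plane} is a linear subspace of dimension $1$ or $2$, respectively. The subdifferential of a convex function $F$ at $x$ is $\partial F(x)$. We abbreviate $L_1[0,1]$ to $L_1$, and $|A|$ is the Lebesgue measure of $A$.

The letter $E$ always stands for one of the spaces $c_0$ and $L_1$. Elements of $E^*$ are regarded as functions on $\N$ or on $[0,1]$. A \emph{large set} is a cofinite subset of $\N$ if $E=c_0$, and a measurable subset of $[0,1]$ of positive measure if $E=L_1$. Equalities in $L_\infty$ are understood almost everywhere. Note that an element of $\ell_1$ which is constant on a large set vanishes there.

\begin{definition}
Let $Y$ be a subspace of $X$. A \emph{$Y$-signal} is a function of the form $\sigma(x)=\rho(x)-\rho(-x)$, where $\rho:X\to\R$ is continuous and sublinear and
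$$\rho(x+y)=\rho(x)+\rho(y)\qquad(x\in X,\ y\in Y).$$
\end{definition}

Every continuous linear functional is a $Y$-signal. A $Y$-signal $\sigma$ is odd, is linear on $Y$, and satisfies $\sigma(x+y)=\sigma(x)+\sigma(y)$ for $y\in Y$. The function $\rho(x)+\rho(-x)$ is non-negative and invariant under translations by $Y$.

Finally, we put $h_k(t):=t^{2k}/(2k)$, and we use weights of the kind chosen by Read:
$$r_m:=2^{-m^2},\qquad\text{so that}\qquad \sum_{m=1}^\infty r_m<1\quad\text{and}\quad\sum_{j>m}r_j\le4^{-m}r_m .$$

\section{Observations and lemmas}

\begin{observation}\label{O:three}
If $(A_i)_{i\in I}$ is an uncountable family of large sets, then there are three distinct indices for which the intersection of the corresponding sets is large.
\end{observation}
\begin{proof}
This is trivial for cofinite sets. In $[0,1]$ there are $n\in\N$ and $2n$ indices with $|A_i|>1/n$. The sum of the corresponding characteristic functions has integral greater than $2$, so it is at least $3$ on a set of positive measure.
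\end{proof}

We shall define norms through sublevel sets of convex functions.

\begin{fact}\label{F:level}
Let $N$ be an equivalent norm on $X$ and $\Omega:=\{x: N(x)<2\}$. Let $F:\Omega\to\R$ be convex, even and Lipschitz, with $F(0)=0$ and $F\ge N$. Then $\{F\le1\}$ is the unit ball of an equivalent norm $p$, and $S_p=\{F=1\}$. Moreover:
\begin{enumerate}[(i)]
\item If $f\in X^*\setminus\{0\}$ attains its supremum over $B_p$ at $x$, then $f\in\lambda\,\partial F(x)$ for some $\lambda>0$.
\item If $x,x_n\in S_p$ and $p(x+x_n)\to2$, then $F\big(\frac{x+x_n}2\big)\to1$.
\end{enumerate}
\end{fact}
\begin{proof}
The set $\{F\le 1\}\subset B_N$ is closed, convex and symmetric, and its interior is $\{F<1\}$. Part \emph{(i)} is the Lagrange multiplier rule for one convex constraint, which applies since $F(0)<1$. For \emph{(ii)}, note that the distance from $\frac{x+x_n}2$ to $S_p$ tends to $0$, and $F$ is Lipschitz.
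\end{proof}

The first lemma provides the base norm. Sums of unit balls were used to control $\NA(X)$ in \cite{DGS} and \cite{KLMW}, with one summand weakly compact. In our case the sum need not be closed, and we compensate by making one summand much larger than the other.

\begin{lemma}\label{L:base}
Let $T:E\to X$ be a bounded operator with $\|Ty\|\ge5\|y\|$ for all $y\in E$. Let $N$ be the equivalent norm whose unit ball is $\overline{B_X+T(B_E)}$, so that $N^*(g)=\|g\|+\|T^*g\|$. If $g\in\NA(X,N)$, then $T^*g$ is constant on a large set.
\end{lemma}
\begin{proof}
Put $u:=T^*g$ and take $x\in B_N$ with $g(x)=N^*(g)$. Write $x=\lim_n(b_n+Ty_n)$ with $b_n\in B_X$ and $y_n\in B_E$. Then $u(y_n)\to\|u\|$ and $\limsup_{n,m}\|Ty_n-Ty_m\|\le2$. Hence there is $n_0$ such that
\begin{equation}\label{E:near}
\|y_n-y_{n_0}\|\le\tfrac12\qquad(n\ge n_0).
\end{equation}

Let $E=c_0$. If $u(i)\ne0$, then $|y_n(i)|\to1$, so $|y_{n_0}(i)|\ge\frac12$ by \eqref{E:near}. This can happen for only finitely many $i$.

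Let $E=L_1$ and $M:=\|u\|_\infty$. It suffices to show that $|u|=M$ on a set of positive measure. Suppose not. Then $M>0$, and the sets $A_k:=\{|u|>M-1/k\}$ satisfy $|A_k|\to0$. For $k>1/M$ we have
$$u(y_n)\le M-\frac1k\Big(1-\int_{A_k}|y_n|\Big),$$
so $\int_{A_k}|y_n|\to1$ as $n\to\infty$. By \eqref{E:near}, $\int_{A_k}|y_{n_0}|\ge\frac12$ for all these $k$. This is impossible, because $|A_k|\to0$.
\end{proof}

The next lemma allows us to read off the coefficients of a series from its values on an arbitrary large set.

\begin{lemma}\label{L:tags}
Let $(w_m)$ be a bounded sequence in $E^*$ and let $c>0$. There are $\varphi_m\in S_{E^*}$ such that the functions $v_m:=w_m+\frac cm\varphi_m$ have the following property. If $(a_m)$ is a bounded real sequence and $\sum_m r_ma_mv_m$ is constant on a large set, then $a_m\to0$.
\end{lemma}
\begin{proof}
Put $\varepsilon_m:=4^{-m}r_m$ and $D_m:=\{v_1,\dots,v_{m-1},w_m\}$. We choose $\varphi_m$ inductively so that, for every large set $A$ and all sufficiently large $m$ (depending on $A$), there is $y_m\in S_E$ with
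\begin{equation}\label{E:test}
\begin{gathered}
\varphi_m(y_m)=1,\qquad |u(y_m)|\le\varepsilon_m\ \text{ for } u\in D_m,\\
u(y_m)=0\ \text{ for every $u\in E^*$ which is constant on $A$.}
\end{gathered}
\end{equation}

If $E=c_0$, choose $i_m\ge m$ with $|u(i_m)|\le\varepsilon_m$ for all $u\in D_m$. Let $\varphi_m$ be the $i_m$-th coordinate functional and $y_m$ the $i_m$-th unit vector.

If $E=L_1$, partition $[0,1]$, up to a null set, into finitely many cells of positive measure. We require that each cell lies in a dyadic interval of length $2^{-m}$, and that each $u\in D_m$ has essential oscillation at most $\varepsilon_m$ on each cell. Let $\varphi_m$ be equal to $1$ on half of each cell (by measure) and to $-1$ on the other half.

Given a large set $A$, the Lebesgue density theorem yields a dyadic interval $I$ with $|A\cap I|>|I|/2$. For large $m$ the interval $I$ is a union of cells, so some cell $P$ satisfies $|A\cap P|>|P|/2$. Then both sets $A^\pm:=A\cap P\cap\{\varphi_m=\pm1\}$ have positive measure, and
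$$y_m:=\frac12\Big(\frac{\chi_{A^+}}{|A^+|}-\frac{\chi_{A^-}}{|A^-|}\Big)$$
satisfies \eqref{E:test}.

Now suppose that $\sum_j r_ja_jv_j$ is constant on $A$, and let $M:=\sup_j\|v_j\|$. Evaluating the sum at $y_m$, we obtain for large $m$
$$\frac cm\,r_m|a_m|\le\|a\|_\infty\Big(\varepsilon_m\sum_{j\le m}r_j+M\sum_{j>m}r_j\Big)\le\|a\|_\infty(1+M)\,4^{-m}r_m .$$
Hence $a_m\to0$.
\end{proof}

The injection into $c_0(\Gamma)$ is used only in the following lemma. The functions in its proof are reminiscent of Day's norm (see \cite[Section II.7]{DGZ}), but they depend on an ordering of $\Gamma$. This is what lets them distinguish $x$ from $-x$.

\begin{lemma}\label{L:signals}
Let $J:X\to c_0(\Gamma)$ be an injective bounded operator and let $Y\subset X$ be a separable subspace. Then there is a countable family of $Y$-signals whose only common zero is the origin.
\end{lemma}
\begin{proof}
Let $\Gamma_0$ be a countable set containing the support of $Jy$ for every $y\in Y$. Enlarging $\Gamma$, we may assume that $\Gamma_1:=\Gamma\setminus\Gamma_0$ is infinite. Order $\Gamma_1$ linearly. For $n\in\N$ and $a\in\{-1,1\}^n$ put
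$$\rho_a(x):=\sup\Big\{\sum_{i=1}^na_i\,Jx(\gamma_i):\ \gamma_1<\dots<\gamma_n\text{ in }\Gamma_1\Big\}.$$
This function is continuous, sublinear and invariant under translations by $Y$. Our family consists of the signals $\rho_a(x)-\rho_a(-x)$ and of the linear functionals $x\mapsto Jx(\gamma)$ for $\gamma\in\Gamma_0$.

Let $x\ne0$ and suppose that $Jx$ vanishes on $\Gamma_0$. The maximum $\mu>0$ of $|Jx|$ is attained at finitely many points $\gamma_1<\dots<\gamma_n$. Elsewhere $|Jx|\le\mu'$ for some $\mu'\in[0,\mu)$. Put $a_i:=\sign Jx(\gamma_i)$, so that $\rho_a(x)=n\mu$. In the supremum defining $\rho_a(-x)$, the tuple $(\gamma_1,\dots,\gamma_n)$ contributes $-n\mu$, and any other tuple contributes at most $(n-1)\mu+\mu'$. Hence $\rho_a(-x)<\rho_a(x)$.
\end{proof}

Signals are not convex. The last lemma shows how to build convex functions from them.

\begin{lemma}\label{L:convex}
Let $\alpha:X\to\R$ be continuous and sublinear, and put $s(x):=\alpha(x)-\alpha(-x)$. Suppose that $|s|\le1$ on a convex set $\Omega$. Then for every $k\in\N$ the function
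$$G(x):=\alpha(x)+\alpha(-x)+h_k(s(x))$$
is convex on $\Omega$. If $k=1$, then for all $x,x'\in\Omega$,
\begin{equation}\label{E:gap}
\frac{G(x)+G(x')}2-G\Big(\frac{x+x'}2\Big)\ge\frac{(s(x)-s(x'))^2}8 .
\end{equation}
\end{lemma}
\begin{proof}
Put $z:=\frac{x+x'}2$, $t:=\frac{s(x)+s(x')}2$ and
$$a:=\frac{\alpha(x)+\alpha(x')}2-\alpha(z)\ge0,\qquad b:=\frac{\alpha(-x)+\alpha(-x')}2-\alpha(-z)\ge0 .$$
Then $t-s(z)=a-b$. Since $h_k$ is $1$-Lipschitz on $[-1,1]$, we have $h_k(s(z))\le h_k(t)+a+b$. Therefore
\begin{align*}
\frac{G(x)+G(x')}2-G(z)&=a+b+\frac{h_k(s(x))+h_k(s(x'))}2-h_k(s(z))\\
&\ge\frac{h_k(s(x))+h_k(s(x'))}2-h_k(t).
\end{align*}
The last expression is non-negative, and for $k=1$ it equals the right-hand side of \eqref{E:gap}. As $G$ is continuous, it is convex.
\end{proof}

\section{Read norms need neither $c_0$ nor an embedding into $\ell_\infty$}

The proof of the main theorem is divided into numbered paragraphs, to which we return in Section~5.

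\begin{theorem}\label{T:main}
Let $X$ be a Banach space containing an isomorphic copy of $c_0$ or of $L_1$.
\begin{enumerate}[(a)]
\item If there is an injective bounded operator from $X$ into some $c_0(\Gamma)$, then $X$ admits a Read norm.
\item If $X$ is separable, then it admits an equivalent G\^ateaux smooth norm $p$ such that $\NA(X,p)\cap Z$ is a union of at most countably many lines for every plane $Z\subset X^*$.
\end{enumerate}
In either case, the new norm has no proximinal subspace of finite codimension at least $2$.
\end{theorem}

\begin{proof}
The last assertion follows from the others, since $Y^\bot$ consists of norm-attaining functionals whenever $Y$ is proximinal and of finite codimension.

\medskip\noindent\pp1: \emph{The base norm.}
In case \emph{(b)}, first renorm $X$ so that the dual norm is strictly convex; this is possible in every separable space \cite[Chapter II]{DGZ}. In both cases, choose an isomorphic embedding $T:E\to X$ with $\|Ty\|\ge5\|y\|$, put $Y:=T(E)$, and let $N$ be the norm from Lemma~\ref{L:base}. In case \emph{(b)} the norm $N^*$ is strictly convex, so $N$ is G\^ateaux smooth.

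\medskip\noindent\pp2: \emph{The signals.}
In case \emph{(a)}, let $\Sig$ be the family of $Y$-signals from Lemma~\ref{L:signals}. In case \emph{(b)}, let $\Sig$ be a countable weak$^*$-dense subset of $\{\sigma\in X^*:N^*(\sigma)\le\frac14\}$. After rescaling in case \emph{(a)}, every $\sigma\in\Sig$ has the form $\rho(x)-\rho(-x)$ with $|\rho|\le N/8$. In case \emph{(b)} we take $\rho=\sigma/2$.

Let $(\sigma_m,k_m)_{m=1}^\infty$ be a sequence in $\Sig\times\{1,2,3\}$ in which every pair occurs infinitely often. Let $\rho_m$ be the sublinear function corresponding to $\sigma_m$.

\medskip\noindent\pp3: \emph{The new norm.}
The operator $T^*$ is onto, so there is $c>0$ with $cB_{E^*}\subset T^*(\frac14B_{N^*})$. The functionals $w_m:=\sigma_m\circ T$ are linear and form a bounded sequence in $E^*$. Let $\varphi_m$ and $v_m$ be given by Lemma~\ref{L:tags}. Choose $\tau_m\in X^*$ with $T^*\tau_m=\frac cm\varphi_m$ and $N^*(\tau_m)\le\frac1{4m}$. On $\Omega:=\{N<2\}$ define
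\begin{gather*}
s_m:=\sigma_m+\tau_m,\qquad G_m(x):=\rho_m(x)+\rho_m(-x)+h_{k_m}(s_m(x)),\\
\Psi:=\sum_{m=1}^\infty r_mG_m,\qquad F:=N+\Psi .
\end{gather*}

We have $|s_m|\le N/2<1$ on $\Omega$. Lemma~\ref{L:convex}, applied to $\alpha=\rho_m+\tau_m/2$, shows that $G_m$ is convex. It is also even, non-negative, zero at the origin, and $1$-Lipschitz with respect to $N$. By Fact~\ref{F:level}, the set $\{F\le1\}$ is the unit ball of an equivalent norm $p$. Note that
\begin{equation}\label{E:unif}
\sup_{x\in B_p}|s_m(x)-\sigma_m(x)|\longrightarrow0\qquad(m\to\infty).
\end{equation}

Fix a plane $Z\subset X^*$ and put $\mathcal M:=\{f\in Z\cap\NA(X,p):p^*(f)=1\}$. For each $f\in\mathcal M$ choose $x_f\in S_p$ with $f(x_f)=1$, in such a way that $x_{-f}=-x_f$.

\medskip\noindent\pp4: \emph{The form of a norm-attaining functional.}
Let $f\in\mathcal M$. By Fact~\ref{F:level} and the sum rule for subdifferentials of continuous convex functions,
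$$f=\lambda_f(g_f+\psi_f),\qquad\lambda_f>0,\quad g_f\in\partial N(x_f),\quad\psi_f\in\partial\Psi(x_f).$$
Since $x_f\ne0$, we have $g_f\in\NA(X,N)$. By Lemma~\ref{L:base}, $T^*g_f$ is constant on a large set $A_f$.

For $y\in E$ we have $s_m(x+Ty)=s_m(x)+v_m(y)$, while $\rho_m(x)+\rho_m(-x)$ does not change when $Ty$ is added to $x$. Hence $\Psi$ is differentiable in the directions from $Y$, and
\begin{equation}\label{E:form}
T^*\psi_f=\sum_{m=1}^\infty r_m\,s_m(x_f)^{2k_m-1}\,v_m .
\end{equation}

\medskip\noindent\pp5: \emph{Three functionals.}
We prove the following.

\smallskip\noindent{\bf Claim:} Every uncountable set of pairwise linearly independent elements of $\mathcal M$ contains distinct $f_1,f_2,f_3$ with this property: there is no $\sigma\in\Sig$ for which the numbers $|\sigma(x_{f_i})|$, $i=1,2,3$, are non-zero and pairwise distinct.

\smallskip
By Observation~\ref{O:three} we can choose distinct $f_1,f_2,f_3$ so that $A:=\bigcap_iA_{f_i}$ is large. They lie in a plane and are pairwise independent, so $\sum_ib_if_i=0$ for some non-zero numbers $b_i$. Put $\beta_i:=b_i\lambda_{f_i}\ne0$. Then
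$$\sum_{i=1}^3\beta_iT^*\psi_{f_i}=-\sum_{i=1}^3\beta_iT^*g_{f_i}$$
is constant on $A$. By \eqref{E:form} and Lemma~\ref{L:tags},
$$a_m:=\sum_{i=1}^3\beta_i\,s_m(x_{f_i})^{2k_m-1}\longrightarrow0 .$$

Fix $\sigma\in\Sig$ and $k\in\{1,2,3\}$, and let $m\to\infty$ along the indices with $(\sigma_m,k_m)=(\sigma,k)$. By \eqref{E:unif},
$$\sum_{i=1}^3\beta_i\,\sigma(x_{f_i})^{2k-1}=0\qquad(k=1,2,3).$$
This is a Vandermonde system with nodes $\sigma(x_{f_i})^2$ and unknowns $\beta_i\sigma(x_{f_i})$. If the nodes are pairwise distinct, then all $\sigma(x_{f_i})$ vanish. The Claim follows.

\medskip\noindent\pp6: \emph{Each signal takes countably many values.}
For every $\sigma\in\Sig$ the set $\{\sigma(x_f):f\in\mathcal M\}$ is countable. Otherwise we could choose uncountably many $f\in\mathcal M$ for which the numbers $|\sigma(x_f)|$ are non-zero and pairwise distinct. These functionals would be pairwise independent, since $|\sigma(x_{-f})|=|\sigma(x_f)|$. This contradicts the Claim.

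\medskip\noindent\pp7: \emph{Each signal is continuous.}
For every $\sigma\in\Sig$ the map $f\mapsto\sigma(x_f)$ is continuous on $\mathcal M$. Indeed, let $f_n\to f$ in $\mathcal M$. Then
$$2\ge p(x_f+x_{f_n})\ge f_n(x_f)+1\longrightarrow2 .$$
Each summand of $F$ is convex. Hence, for every $m$ with $k_m=1$, inequality \eqref{E:gap} and Fact~\ref{F:level}~\emph{(ii)} give
$$\frac{r_m}8\big(s_m(x_f)-s_m(x_{f_n})\big)^2\le1-F\Big(\frac{x_f+x_{f_n}}2\Big)\longrightarrow0\qquad(n\to\infty).$$
Thus $f\mapsto s_m(x_f)$ is continuous whenever $k_m=1$. By \eqref{E:unif}, the map $f\mapsto\sigma(x_f)$ is a uniform limit of such maps.

\medskip\noindent\pp8: \emph{Proof of (a).}
Suppose that $Z\subset\NA(X,p)$. Then $\mathcal M$ is the whole unit sphere of $Z$, which is connected. By \pp6 and \pp7, the map $f\mapsto\sigma(x_f)$ is constant for each $\sigma\in\Sig$. It is also odd, so it is zero. Thus $x_f$ is a common zero of $\Sig$, and so $x_f=0$. This contradicts $x_f\in S_p$.

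\medskip\noindent\pp9: \emph{Proof of (b).}
Now all $\rho_m$ and $s_m$ are linear, so $\Psi$ is differentiable. Hence $F$ is G\^ateaux differentiable at every point of $S_p$, and $p$ is G\^ateaux smooth by Fact~\ref{F:level}~\emph{(i)}. In particular, $x_f\ne\pm x_{f'}$ whenever $f,f'\in\mathcal M$ are linearly independent.

Suppose that $\mathcal M$ is uncountable. Select one functional from each pair $\{f,-f\}\subset\mathcal M$, and let $f_1,f_2,f_3$ be given by the Claim. The nine vectors $x_{f_i}$ and $x_{f_i}\pm x_{f_j}$ ($i<j$) are non-zero. The functionals which vanish at none of them form a weak$^*$-open set meeting $\frac14B_{N^*}$, so one of them, $\sigma$, belongs to $\Sig$. The numbers $|\sigma(x_{f_i})|$ are non-zero and pairwise distinct, contrary to the Claim.
\end{proof}

\begin{corollary}\label{C:list}
Each of the following spaces admits a Read norm:
\begin{enumerate}[(a)]
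\item every weakly compactly generated space containing $c_0$ or $L_1$, in particular $c_0(\Gamma)$ for every infinite set $\Gamma$;
\item $L_1(\mu)$, provided that $\mu$ is atomless on some set of finite positive measure;
\item the dual of every separable Banach space containing $\ell_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
\emph{(a):} Every weakly compactly generated space injects into some $c_0(\Gamma)$ by the theorem of Amir and Lindenstrauss \cite{AL}.

\emph{(b):} The space contains $L_1$. It is an $\ell_1$-sum of spaces $L_1(\mu_i)$ with $\mu_i$ finite, and these are weakly compactly generated. Norm-one injections of the summands into spaces $c_0(\Gamma_i)$ combine to an injection into $c_0(\bigsqcup_i\Gamma_i)$.

\emph{(c):} Such a dual contains $L_1$ (Pe\l czy\'nski \cite{Pel}, Hagler \cite{Hag}), and the dual of any separable space injects into $c_0$.
\end{proof}

\begin{corollary}\label{C:RNP}
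Let $X$ be an infinite-dimensional separable Banach space which has an unconditional basis, or is an $L_1(\mu)$-space, or is a Lipschitz-free space. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ fails the Radon--Nikod\'ym property.
\item There is an equivalent norm $p$ such that $\NA(X,p)$ meets every plane in at most countably many lines.
\end{enumerate}
\end{corollary}
\begin{proof}
\emph{(i)}$\Rightarrow$\emph{(ii)}: By Theorem~\ref{T:main}, it suffices to know that $X$ contains $c_0$ or $L_1$. By James's theorem, a space with an unconditional basis which does not contain $c_0$ is isomorphic to a separable dual, so it has the Radon--Nikod\'ym property. A separable $L_1(\mu)$-space without this property has an atomless part. A Lipschitz-free space without it contains $L_1$ by \cite[Theorem C]{AGPP}.

\emph{(ii)}$\Rightarrow$\emph{(i)}: Suppose that $X$ has the Radon--Nikod\'ym property. For any equivalent norm $p$, the strongly exposing functionals form a dense $G_\delta$ set $D\subset\NA(X,p)$ \cite{Bou}. Write $X^*=H\oplus\R g$, with $H$ a closed hyperplane. By the Kuratowski--Ulam theorem there is $f\in H\setminus\{0\}$ such that $f+tg\in D$ for a comeagre set of $t\in\R$. Hence \emph{(ii)} fails.
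\end{proof}

\section{Lattice renormings}
The norm constructed above does not respect the order of $L_1$, because odd functions of $x$ cannot depend on $|x|$ alone. In a lattice norm we can record only $|x_f|$, and the final contradiction has to come from the signs.

\begin{theorem}\label{T:lattice}
There is a lattice norm $p$ on $L_1$, equivalent to the usual one, such that $\NA(L_1,p)$ contains no plane. In particular, there is an infinite-dimensional Banach lattice with no proximinal subspace of finite codimension at least $2$.
\end{theorem}

\begin{proof}
We follow the paragraphs of the proof of Theorem~\ref{T:main}.

\medskip\noindent\pp1, \pp2: Take $X=E=L_1$ and $N=\|\cdot\|_1$. Let $\Sig$ consist of the functions
$$\sigma_I(x):=\frac14\int_I|x|,$$
where $I\subset[0,1]$ is an interval with rational endpoints. List $\Sig\times\{1,2,3\}$ as $(\sigma_m,k_m)$ with infinite repetitions, and write $\sigma_m=\sigma_{I_m}$.

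\medskip\noindent\pp3: Apply Lemma~\ref{L:tags} with $w_m:=\frac14\chi_{I_m}+\frac1{8m}$ and $c:=\frac18$. Then
$$v_m=\frac14\chi_{I_m}+\frac{1+\varphi_m}{8m},\qquad 0\le v_m\le\frac12 .$$
On $\Omega=\{N<2\}$ put
$$s_m(x):=\int_0^1|x|\,v_m,\qquad G_m:=h_{k_m}\circ s_m,\qquad F:=N+\sum_{m=1}^\infty r_mG_m .$$
Each $s_m$ is a seminorm, and $h_k$ is convex and increasing on $[0,\infty)$. Hence $G_m$ is convex, and it satisfies \eqref{E:gap} with $s=s_m$ when $k_m=1$. Fact~\ref{F:level} yields an equivalent norm $p$, and \eqref{E:unif} holds. Since $|x|\le|x'|$ implies $F(x)\le F(x')$, the norm $p$ is a lattice norm. Fix a plane $Z\subset L_\infty$, and define $\mathcal M$ and $x_f$ as before.

\medskip\noindent\pp4: For $f\in\mathcal M$ put
$$W_f:=1+\sum_{m=1}^\infty r_m\,s_m(x_f)^{2k_m-1}v_m\ \ge\ 1 .$$
If $u\in L_\infty$ and $t$ is small, then $|x_f+tux_f|=(1+tu)|x_f|$. So $F$ has the two-sided derivative $\int u\,|x_f|\,W_f$ at $x_f$ in the direction $ux_f$. By Fact~\ref{F:level}~\emph{(i)} there is $\lambda_f>0$ such that
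\begin{equation}\label{E:latform}
f=\lambda_f\,\sign(x_f)\,W_f\qquad\text{on }\{x_f\ne0\}.
\end{equation}
Let $A_f$ be one of the sets $\{x_f>0\}$ and $\{x_f<0\}$, chosen to have positive measure. On $A_f$ we have $f=\lambda_f'W_f$ for a constant $\lambda_f'\ne0$.

\medskip\noindent\pp5: Choose $f_i$, $b_i$ and $A$ as before, and put $\beta_i:=b_i\lambda'_{f_i}$. Then $\sum_i\beta_iW_{f_i}=0$ on $A$. With $a_m$ defined as before, this says that $\sum_mr_ma_mv_m$ equals the constant $-\sum_i\beta_i$ on $A$. The rest of the proof of the Claim is unchanged.

\medskip\noindent\pp6, \pp7: These paragraphs apply without change. Thus, for each $I$, the map $f\mapsto\int_I|x_f|$ is continuous on $\mathcal M$ and has countable range.

\medskip\noindent\pp8: Suppose that $Z\subset\NA(L_1,p)$, so that $\mathcal M$ is the unit sphere of $Z$. By connectedness, $\int_I|x_f|$ does not depend on $f$ for any $I$. Hence $y:=|x_f|$ does not depend on $f$. The same is then true of $W:=W_f$. It is also true of $\lambda:=\lambda_f$, because $1=f(x_f)=\lambda_f\int yW$. By \eqref{E:latform}, every $f\in\mathcal M$ satisfies $|f|\ge\lambda$ almost everywhere on the set $P:=\{y>0\}$, which has positive measure.

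Fix representatives of a basis of $Z$, and thereby of all elements of $Z$. There is a point $\omega\in P$ such that $|f(\omega)|\ge\lambda$ for all $f$ in a countable dense subset of $\mathcal M$, and hence for all $f\in\mathcal M$. But the linear form $f\mapsto f(\omega)$ on the plane $Z$ has a non-trivial kernel. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{R:final}\mbox{}
\begin{enumerate}[(a)]
\item The injection into $c_0(\Gamma)$ cannot simply be dropped from Theorem~\ref{T:main}. If $\Gamma$ is uncountable, then every renorming of $\ell_\infty(\Gamma)$ contains an isometric copy of $\ell_\infty$ \cite{Par}. It therefore has a norm-one projection of rank $2$, and so its set of norm-attaining functionals contains a plane (cf.\ \cite[Section 5]{KLMW}).
\item The conclusion of Theorem~\ref{T:main}~\emph{(b)} does not extend to all the spaces in part \emph{(a)}. The space $\ell_\infty$ has no equivalent G\^ateaux smooth norm (see \cite[Chapter II]{DGZ}), and a point of non-smoothness produces a $2$-dimensional cone of norm-attaining functionals. For separable spaces containing $c_0$, Mart\'in's theorem \cite{Mar} is stronger than part \emph{(b)}. The new case is that of spaces containing $L_1$, for which part \emph{(b)} also answers his question about cones.
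\item We do not know whether Corollary~\ref{C:RNP} holds for all separable Banach spaces. The proof of \emph{(ii)}$\Rightarrow$\emph{(i)} is general, so the question concerns spaces which fail the Radon--Nikod\'ym property and contain neither $c_0$ nor $L_1$. The predual of the James tree space is a natural test case.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{AAAG} M.D.~Acosta, A.~Aizpuru, R.M.~Aron and F.J.~Garc\'ia-Pacheco, \emph{Functionals that do not attain their norm}, Bull. Belg. Math. Soc. Simon Stevin 14 (2007), 407--418.
\bibitem{AGPP} R.J.~Aliaga, C.~Gartland, C.~Petitjean and A.~Proch\'azka, \emph{Purely $1$-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.
\bibitem{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.
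\bibitem{Bou} J.~Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math. 28 (1977), 265--271.
\bibitem{DGS} G.~Debs, G.~Godefroy and J.~Saint Raymond, \emph{Topological properties of the set of norm-attaining linear functionals}, Canad. J. Math. 47 (1995), 318--329.
\bibitem{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.
\bibitem{God} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. 16 (2001), 1--25.
\bibitem{Hag} J.~Hagler, \emph{Some more Banach spaces which contain $\ell^1$}, Studia Math. 46 (1973), 35--42.
\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'in and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu 19 (2020), 259--279; arXiv:1709.01756.
\bibitem{Mar} M.~Mart\'in, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, arXiv:2406.07273.
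\bibitem{Par} J.R.~Partington, \emph{Equivalent norms on spaces of bounded functions}, Israel J. Math. 35 (1980), 205--209.
\bibitem{Pel} A.~Pe\l czy\'nski, \emph{On Banach spaces containing $L_1(\mu)$}, Studia Math. 30 (1968), 231--246.
\bibitem{Read} C.J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension $2$}, Israel J. Math. 223 (2018), 493--504; arXiv:1307.7958.
\bibitem{Rm} M.~Rmoutil, \emph{Norm-attaining functionals and proximinal subspaces}, arXiv:1503.06112; see also \emph{Norm-attaining functionals need not contain $2$-dimensional subspaces}, J. Funct. Anal. 272 (2017), 918--928.
\bibitem{Singer} I.~Singer, \emph{The theory of best approximation and functional analysis}, SIAM, 1974.
\end{thebibliography}

\end{document}
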